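# Quantisation of symplectic cuts: Du Bois singularities, all line bundles on hypertoric cuts, and toric degeneration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown proved that the pre-quantum bundle on a regular cut of a hypertoric orbifold has no higher cohomology, and that its sections are a truncation of those on the uncut space. We strengthen this in three ways. The comparison holds at every integral level for every reductive GIT quotient of a Du Bois variety projective over an affine one, and for cones this hypothesis is necessary. On hypertoric cuts we compute the cohomology of every line bundle and determine exactly when the higher groups vanish. Finally, we construct a toric degeneration and an integrable system that turn Brown's weighted lattice sum into an ordinary lattice-point count. This answers the questions that close his paper.

## 1. Introduction

### 1.1. Previous results

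Let $M$ be a hypertoric orbifold with pre-quantum bundle $L$, and let $(Y_d,L_d)$ be its cut at level $d$ by fibre rotation. The main theorem of Brown [Br1] is the comparison
$$H^j(Y_d,L_d)\cong\bigoplus_{m\le d}H^j(M,L)_m \qquad (j\ge 0), \tag{Q}$$
together with the vanishing of both sides for $j>0$. It assumes a generic integral parameter, a non-empty bounded base region, and a positive regular integral level. It treats one line bundle on each cut.

Wu [Wu] proved analogous isomorphisms for Kähler manifolds when the circle acts freely on the level set. Brown's proof rests on Teleman's quantisation theorem. That theorem holds for projective varieties with rational singularities and can fail for general singularities [Te, 2.13]. Halpern-Leistner [HL] extended it to other singular spaces, under conditions (A) and (L+) on the unstable strata.

Brown asks which other varieties satisfy (Q), and whether Hausel's inner cuts of the Higgs moduli space do. He also asks whether his weight multiplicities come from a toric degeneration or an integrable system on the cut [Br1, §7].

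### 1.2. The general comparison

Varieties are complex and reduced, but may be reducible. Quotients are stacks, so that $H^j([U/G],L)=H^j(U,L)^G$. Weights of sections are taken for the pullback action.

Let $G$ be a connected reductive group, possibly trivial. Let $X$ be projective over an affine variety, with an action of $G\times\mathbb C^*$ and an ample linearised line bundle $L$. Put $M=[X^{ss}/G]$, with semistability taken for $G$.

Give the coordinate $y$ on $\mathbb C$ weight $1$, and let $\mathbf 1_d$ be the trivial bundle on $\mathbb C$ with generator of weight $-d$. As in [EG, Br1], the *cut* is
$$Y_d=[(X\times\mathbb C)^{ss}/(G\times \mathbb C^*)],$$
formed using $L\boxtimes\mathbf 1_d$. The induced line bundle on $Y_d$ is $L_d$.

**Theorem A.** *Suppose $X$ has Du Bois singularities.*

1. *Restriction $H^j(X,L)^G\to H^j(X^{ss},L)^G$ is an isomorphism for all $j$.*
2. *(Q) holds for every $d\in\mathbb Z$, regular or critical.*
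3. *Suppose moreover that $X$ is affine, or that $(X,\Delta)$ is log canonical with $L-(K_X+\Delta)$ ample for some $\Delta\geq0$. Then $H^j(Y_d,L_d)=0$ for $j>0$.*

Part 1 extends Teleman's theorem from rational to Du Bois singularities. Proposition 2.3 shows that the hypothesis cannot be weakened for cones over smooth varieties. Brown's theorem is a special case (Remark 5.1). So is the statement for all of Hausel's cuts (Corollary 2.4), although that application needs only the smooth case.

### 1.3. All line bundles on hypertoric cuts

Fix $n\geq1$ and non-zero vectors $u_1,\dots,u_N$ that generate $\mathbb Z^n$ and positively span $\mathbb R^n$. Let $K$ be the kernel of the resulting map $(\mathbb C^*)^N\to T=(\mathbb C^*)^n$. Write $c^\pm=\max(0,\pm c)$, and put
$$R=\mathbb C[q_1,\dots,q_n],\qquad \mathfrak m=(q_1,\dots,q_n),\qquad h_i=\langle q,u_i\rangle .$$
The zero fibre $\mathcal N\subset\mathbb C^{2N}$ of the complex moment map has coordinate ring
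$$R[z,w]/(z_iw_i-h_i)=\bigoplus_{a\in\mathbb Z^N}Rf_a,\qquad f_a=\prod_i z_i^{a_i^+}w_i^{a_i^-}.$$
Unqualified, *weight* means fibre-rotation weight: $z_i$ has weight $0$, while $w_i$ and $q_j$ have weight $1$.

For $\lambda\in\mathbb Q^N$ and $\delta\in\mathbb Q$ set
$$\ell_i(v)=\langle v,u_i\rangle+\lambda_i,\qquad S=\sum_i\ell_i^-,\qquad \Omega=\{S\le\delta\},\qquad \Pi=\{S=\delta\}.$$
Assume $\Omega\neq\emptyset$. It is a convex polytope in $\mathbb R^n$. The hyperplanes $\{\ell_i=0\}$ subdivide it into a cell complex, Brown's *moment polyptych* [Br2], and $\Pi$ is a subcomplex. We call $\lambda$ *generic* if, for every $v$, the $u_i$ with $\ell_i(v)=0$ are linearly independent.

Let $M=[\mathcal N^{ss}/K]$ be the quotient for the stability parameter $\lambda|_K$. Let $Y_\delta=[U/(K\times\mathbb C^*)]$, where $U\subset\mathcal N\times\mathbb C$ is the semistable locus for $(\lambda|_K,\delta)$.

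Each $(\kappa,d)\in\mathbb Z^N\times\mathbb Z$ defines a line bundle $L_{\kappa,d}$ on $Y_\delta$, whose sections are the functions on $U$ of character $(\kappa|_K,d)$. Likewise $\kappa$ defines $L_\kappa$ on $M$. Brown's bundle is the case $(\kappa,d)=(\lambda,\delta)$.

For $x\in\mathbb Z^n$ put
$$a=a(x)=(\kappa_i+\langle x,u_i\rangle)_{i}\in\mathbb Z^N .$$
The part $H^j(Y_\delta,L_{\kappa,d})_{x,m}$ of $T$-weight $x$ and fibre-rotation weight $m$ is the part of $H^j(U,\mathcal O)$ of $\mathbb Z^N$-degree $a$, total weight $d$ and $y$-degree $d-m$.

For $v\in\Omega$ and $J\subset\{1,\dots,N\}$ define
$$J_a(v)=\{i: a_i\ell_i(v)<0\},\qquad e_a(J)=\sum_i a_i^--\sum_{i\in J}|a_i|,\qquad \Omega_{a,J}=\{v\in\Omega:J_a(v)=J\}.$$
On the relative interior of a cell $F$, the set $J_a$ has a constant value $J_a(F)$. Orient the cells, and define a finite complex of graded free $R$-modules by
$$C_a^j=\bigoplus_{\dim F=j}Rg_F,\qquad \partial g_F=\sum_{F'}[F':F]\Big(\prod_{i\in J_a(F')\setminus J_a(F)}h_i^{|a_i|}\Big)g_{F'} .$$
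Here $g_F$ has weight $e_a(J_a(F))$, and $[F':F]$ is the incidence number. Let $C'_a$ be the subcomplex spanned by the cells not contained in $\Pi$. Put
$$E=H^n_{\mathfrak m}(R)=(q_1\cdots q_n)^{-1}\mathbb C[q_1^{-1},\dots,q_n^{-1}].$$

**Theorem B.** *For all $\lambda,\delta,\kappa,d$,*
$$H^j(Y_\delta,L_{\kappa,d})_{x,m}\cong\begin{cases}H^j(C_a)_m,& m\le d,\\ H^{j-n}(C'_a\otimes_RE)_m,& m>d.\end{cases}$$
*For $\delta\gg0$ we also have $H^j(M,L_\kappa)_x\cong H^j(C_a)$. If $\lambda$ is generic, every line bundle on $Y_\delta$ is some $L_{\kappa,d}$.*

**Theorem C.**

1. *$H^{>0}(Y_\delta,L_{\kappa,d})=0$ if and only if, for all $x\in\mathbb Z^n$ and all $J$,*
$$H_c^{>0}(\Omega_{a,J};\mathbb C)=0\ \text{ when } e_a(J)\le d,\qquad H_c^{*}(\Omega_{a,J}\setminus\Pi;\mathbb C)=0\ \text{ when } e_a(J)>d+n.$$
2. *If $\lambda\in\mathbb Z^N$ and $\delta-n-1<d\le\delta$, then $H^{>0}(Y_\delta,L_{\lambda,d})=0$ and $H^0(Y_\delta,L_{\lambda,d})=\bigoplus_{m\le d}H^0(M,L_\lambda)_m$.*
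3. *$H^{>0}(M,L_\kappa)_x=0$ if and only if the inequalities $a_i\ell_i(v)\ge0$, $1\le i\le N$, have a common solution $v\in\mathbb R^n$.*
4. *Suppose that any $n$ independent $u_i$ form a $\mathbb Z$-basis, as for smooth $M$. Then $H^{>0}(M,L_\kappa)=0$ if and only if*
$$\beta\cdot\kappa>-|\operatorname{supp}\beta|\quad\text{for every signed circuit $\beta$ with }\beta\cdot\lambda>0 .$$

In part 4, a signed circuit is a non-zero $\beta\in\{0,\pm1\}^N$ of minimal support with $\sum\beta_iu_i=0$.

Theorem B is a hypertoric counterpart of Demazure's formula for toric line bundles, and $C_a$ is modelled on the cellular complexes of [BS, NPS]. Theorem C(4) is a counterpart of Broer's vanishing criterion on cotangent bundles of flag varieties [Bro].

### 1.4. An ordinary lattice-point count

Now take Brown's setting: $\lambda$ is generic and integral, and $\delta=d>\min S$ is a regular integral level. Then $Y_d$ carries its reduced Kähler form, the residual moment map $\mu$, and the fibre-rotation moment map $\Phi$.

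Order the $u_i$ so that $u_1,\dots,u_n$ are independent, and write $u_i=\sum_{j\le n}c_{ij}u_j$. Put
$$j(i)=\min\{j:c_{ij}\ne0\},\qquad S_j=\sum_{j(i)=j}\ell_i^-,$$
$$P=\Big\{(x,s)\in\mathbb R^n\times\mathbb R^n:\ s_j\ge S_j(x)\text{ for all }j,\ \ \sum_j s_j\le d\Big\}.$$
Let $P'\subset P$ be the union of the loci $\{\ell_i(x)=\ell_{i'}(x)=0,\ s_j=S_j(x)\}$, over all $i\ne i'$ with $j(i)=j(i')=j$. It has codimension at least $3$.

**Theorem D.**

1. *The coarse space of $Y_d$ has a flat projective $T$-equivariant degeneration to the normal toric variety of $P$. The points $(x,s)\in P\cap\mathbb Z^{2n}$ index a basis of $H^0(Y_d,L_{\lambda,d})$, with weights $(x,\sum s_j)$. For integral $x$ with $S(x)<d$, the degeneration induces the standard toric structure on the quotient $Y_d/\!/_xT\cong\mathbb P^n$.*
2. *There is a continuous surjection $\Psi=(\mu,\psi_1,\dots,\psi_n):Y_d\to P$ with $\sum\psi_j=\Phi$. On the dense open set $\Psi^{-1}(P\setminus P')$, it is the moment map of an effective $U(1)^{2n}$-action for the reduced Kähler form.*
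3. *The fibre of $\Psi$ over an interior point of $P$ is a Lagrangian torus. It is Bohr–Sommerfeld if and only if the point is integral.*

## 2. Proof of Theorem A

Let $V$ be a smooth quasi-projective $G$-variety, and let $\theta$ be a cocharacter of $G$ with parabolic subgroup $Q$. Let $Z$ be a union of components of $V^\theta$, with attracting set
$$B=\{p:\lim_{t\to0}\theta(t)p\in Z\}.$$
If $G\times^QB\to V$ is a closed embedding, its image $\Theta$ is a *closed KN stratum*. A linearised line bundle is *negative along $\Theta$* if $\theta$ acts with negative weight on its geometric fibres over $Z$.

We use three known results.

* **(F1)** If $L'$ is negative along a closed KN stratum $\Theta$ of a smooth $V$, then $H^*_\Theta(V,L')^G=0$ [Te, 2.6(a), 2.12(i)], [HL, Theorem 3.29].
* **(F2)** Let $G$ act linearly on $W=\mathbb P^r\times\mathbb A^s$. The unstable locus $W^{us}$ for $\mathcal O(1)$ is a finite disjoint union of strata $\Theta_1,\Theta_2,\dots$. Each is a closed KN stratum in the complement of the earlier ones, and $\mathcal O(1)$ is negative along it [HL, §2.1].
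* **(F3)** Let $X\subset W$ be reduced and closed, with $W$ smooth. Let $\pi:\widetilde W\to W$ be a log resolution of $X$ that is an isomorphism outside $X$, and let $D=\pi^{-1}(X)_{\rm red}$. Then $X$ is Du Bois if and only if $\mathcal O_X\to R\pi_*\mathcal O_D$ is a quasi-isomorphism [Sch].

The next lemma is a form of the refinement argument in [Te, 1.2, 2.13].

**Lemma 2.1.** *Let $W$ be as in (F2), and let $f:V\to W$ be a projective $G$-morphism with $V$ smooth. Let $L'$ be a linearised line bundle such that a positive power of $L'$ equals $f^*\mathcal O(1)$. Then $H^*_{f^{-1}(W^{us})}(V,L')^G=0$.*

*Proof.* By the long exact sequences for nested supports, it suffices to treat one stratum $\Theta=G\times^QB$, after deleting the earlier strata and their preimages.

By Sumihiro's theorem, $V$ embeds equivariantly in the projective space of a representation $H$. Let $H_c$ be the subspace on which $\theta(t)$ acts by $t^c$, and put
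$$Z_c=f^{-1}(Z)\cap\mathbb P(H_c),\qquad B_c=f^{-1}(B)\cap\big(\mathbb P(H_{\ge c})\setminus\mathbb P(H_{>c})\big).$$
Each $Z_c$ is a union of components of $V^\theta$. Since $f$ is proper, $\lim\theta(t)p$ exists whenever $\lim\theta(t)f(p)$ does. Hence $B_c$ is the attracting set of $Z_c$.

The group $Q$ preserves $H_{\ge c}$, so $\bigcup_{c'\ge c}B_{c'}$ is closed and $Q$-stable in $f^{-1}(B)$. The equivariant map $f^{-1}(\Theta)\to G/Q$ identifies $f^{-1}(\Theta)$ with $G\times^Qf^{-1}(B)$.

Thus $f^{-1}(\Theta)$ is the disjoint union of the sets $G\times^QB_c$. Taken in decreasing order of $c$, each is a closed KN stratum in the complement of the previous ones. The bundle $L'$ is negative along each, because $f(Z_c)\subset Z$. Apply (F1). ∎

**Lemma 2.2.** *If $X$ is Du Bois, then $H^*_{X^{us}}(X,L)^G=0$.*

*Proof.* Embed $X$ equivariantly as a proper closed subvariety of some $W=\mathbb P^r\times\mathbb A^s$, with $\mathcal O(1)|_X$ a positive power of $L$. Serre vanishing and reductivity give $X^{us}=X\cap W^{us}$.

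Functorial principalisation [Ko, Chapter 3] provides a projective $G$-equivariant $\pi$ as in (F3). The projection formula and (F3) give an equivariant isomorphism
$$H^*_{X^{us}}(X,L)\cong H^*_{\pi^{-1}(X^{us})}(D,\pi^*L).$$
Since $G$ is connected, it preserves every component $D_i$ of the simple normal crossing divisor $D$. So the exact sequence
$$0\to\mathcal O_D\to\bigoplus_i\mathcal O_{D_i}\to\bigoplus_{i<k}\mathcal O_{D_i\cap D_k}\to\cdots$$
is equivariant. Tensor it with $\pi^*L$. Every intersection of components is smooth and projective over $W$. By Lemma 2.1, every term after $\pi^*L|_D$ therefore has zero invariant cohomology with these supports. Taking invariants is exact, so the same holds for $\pi^*L|_D$. ∎

*Proof of Theorem A.* Part 1 is Lemma 2.2.

By (F3) and flat base change, $X\times\mathbb C$ is also Du Bois. Apply part 1 first to $G\times\mathbb C^*$ acting on $X\times\mathbb C$, and then to $G$ acting on $X$:
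$$H^j(Y_d,L_d)=\big(H^j(X,L)\otimes\mathbb C[y]\,\mathbf 1_d\big)^{G\times\mathbb C^*}=\bigoplus_{m\le d}H^j(X,L)^G_m\,y^{d-m}\cong\bigoplus_{m\le d}H^j(M,L)_m .$$
These maps are natural, so they respect any commuting group action. This proves part 2.

For part 3 it suffices that $H^{>0}(X,L)=0$. This is clear for affine $X$. In the log canonical case it is relative Kodaira vanishing over the affine base [Fu, Theorem 8.1]. ∎

Rational and log canonical singularities are Du Bois [Kov, KK], so the hypothesis of Theorem A is automatic for them.

**Proposition 2.3 (optimality).** *Let $X=\operatorname{Spec}B$, where $B=\bigoplus_{r\ge0}H^0(V,\mathcal A^r)$ for an ample line bundle $\mathcal A$ on a smooth connected projective variety $V$. Give the $r$-th summand weight $2r$, and take $G=1$ and $L=\mathcal O$. Then (Q) holds at the regular level $d=1$ if and only if $X$ is Du Bois.*

*Proof.* The unstable locus is the origin of $X\times\mathbb C$. So for $j\ge2$,
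$$H^j(Y_1,L_1)=\big(H^j_{B_+}(B)\otimes y^{-1}\mathbb C[y^{-1}]\big)_1=\bigoplus_{r\ge1}H^{j-1}(V,\mathcal A^r).$$
As $X$ is affine, (Q) forces $H^i(V,\mathcal A^r)=0$ for all $i,r>0$. This is the criterion for $X$ to be Du Bois [Ma, Theorem 4.4]. The converse is Theorem A. ∎

For instance, (Q) holds for the cone over a smooth plane cubic, whose singularity is not rational. It fails for the cone over a smooth plane quartic.

**Corollary 2.4.** *Let $M$ be the moduli space of stable trace-free Higgs bundles on a curve of genus at least $2$, of any rank and with fixed determinant of coprime degree. For every ample linearised $L$ and every $d$, (Q) holds and $H^{>0}(Y_d,L_d)=0$. In rank two this covers Hausel's cuts in every chamber.*

*Proof.* The variety $M$ is smooth and symplectic, so $K_M=0$. It is projective over the Hitchin base [Ni]. Apply Theorem A with $G=1$.

It remains to identify Hausel's cuts with the $Y_d$. In rank two, $\Phi$ is proper with minimum $0$ along the moduli space of bundles, and all other critical manifolds have index at least $4$ [Ha, §4]. Hence $b_2(M)=1$. Linearise $L$ with weight $0$ on the minimum, and scale the Kähler form to represent $c_1(L)$. The equivariant classes then agree, so $\Phi$ at a fixed point is the weight of a local generator of $L$.

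For regular $d$, the Hilbert–Mumford criterion now says that $(p,y)$ is semistable exactly when two conditions hold: its limit as $\tau\to0$ has $\Phi<d$, and its limit as $\tau\to\infty$ either does not exist or has $\Phi>d$. The function $\Phi+\frac12|y|^2$ is proper and monotone along $\mathbb R_{>0}$-orbits. So these conditions say that the orbit meets the level $d$. The quotient of this locus is Hausel's Kähler cut [Ha, Theorems 3.2, 3.4]. ∎

## 3. Proof of Theorem B

**Step 1: the semistable locus.** For $v\in\mathbb R^n$ define the affine open set
$$V_v=\{p\in\mathcal N:\ z_i\ne0\text{ if }\ell_i(v)>0,\ \ w_i\ne0\text{ if }\ell_i(v)<0\}.$$
On the relative interior of a cell $F$ it has a constant value $V_F$, and $V_{F'}\subset V_F$ when $F$ is a face of $F'$. For $p\in\mathcal N$ put
$$\Omega_p=\{v\in\Omega:p\in V_v\}=\{v\in\Omega:\ \ell_i(v)\le0\text{ if }z_i(p)=0,\ \ \ell_i(v)\ge0\text{ if }w_i(p)=0\}.$$
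This is a convex subcomplex of $\Omega$, possibly empty.

A monomial of character $r(\lambda|_K,\delta)$, with $r>0$, has the form $f_{r\ell(v)}\,y^c\prod h_i^{k_i}$, where $v\in\mathbb Q^n$ and $c+\sum k_i=r(\delta-S(v))$. Every open cell contains a rational point. So $(p,y)\in U$ if and only if either $\Omega_p$ meets $\Pi$, or $\Omega_p\ne\emptyset$ and $(q(p),y)\ne0$.

Let $\mathcal N^\circ=\bigcup_FV_F$ and $Z=\{q=0\}\subset\mathcal N$. Let
$$\Sigma=\{p\in\mathcal N^\circ\cap Z:\Omega_p\cap\Pi=\emptyset\},$$
which is closed in $\mathcal N^\circ$. We have shown that
$$U=(\mathcal N^\circ\times\mathbb C)\setminus(\Sigma\times\{0\}).$$
The same argument gives $\mathcal N^{ss}=\bigcup_{v\in\mathbb R^n}V_v$. This equals $\mathcal N^\circ$ once $\Omega$ meets every open face of the arrangement, which is what we mean by $\delta\gg0$.

**Step 2: splitting by $y$-degree.** We have
$$H^j(\mathcal N^\circ\times\mathbb C,\mathcal O)=H^j(\mathcal N^\circ,\mathcal O)[y],\qquad H^{j+1}_{\Sigma\times0}(\mathcal N^\circ\times\mathbb C,\mathcal O)=H^j_\Sigma(\mathcal N^\circ,\mathcal O)\otimes y^{-1}\mathbb C[y^{-1}].$$
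The long exact sequence of local cohomology preserves the $y$-degree. It therefore splits:
$$H^j(U,\mathcal O)=H^j(\mathcal N^\circ,\mathcal O)[y]\ \oplus\ H^j_\Sigma(\mathcal N^\circ,\mathcal O)\otimes y^{-1}\mathbb C[y^{-1}]. \tag{3.1}$$
The first summand accounts for $m\le d$, and the second for $m>d$.

**Step 3: the first summand.** For a locally closed set $O\subset\mathcal N$, let $\mathbb Z_O$ be the constant Zariski sheaf on $O$, extended by zero. The groups $\operatorname{Ext}^*(\mathbb Z_O,-)$ are cohomology with supports in $O$. For open $O$ they are $H^*(O,-)$.

The cellular boundary makes $\bigoplus_F\mathbb Z_{V_F}$ a chain complex of sheaves. Its stalk at $p$ is the cellular chain complex of the convex set $\Omega_p$. So it is a resolution of $\mathbb Z_{\mathcal N^\circ}$. Since the $V_F$ are affine, the cochain complex $\bigoplus_F\mathcal O(V_F)$ computes $H^*(\mathcal N^\circ,\mathcal O)$.

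Inverting $z_i$ replaces the factor $z_i^{a_i^+}w_i^{a_i^-}$ of the generator $f_a$ by $z_i^{a_i}$. Inverting $w_i$ replaces it by $w_i^{-a_i}$. Hence the degree-$a$ part of $\mathcal O(V_F)$ is free over $R$ on
$$g_F=f_a\prod_{i\in J_a(F)}h_i^{-|a_i|},$$
which has weight $e_a(J_a(F))$. The restriction maps are those defining $C_a$. Thus $H^j(\mathcal N^\circ,\mathcal O)_a=H^j(C_a)$. This proves the case $m\le d$ and the statement about $M$.

**Step 4: the second summand.** If $p\in Z$, then $z_i(p)w_i(p)=0$ for all $i$. So no $\ell_i$ changes sign on $\Omega_p$. Therefore $S$ is affine on $\Omega_p$, and $\Omega_p\cap\Pi$ is convex. The homology of the pair $(\Omega_p,\Omega_p\cap\Pi)$ is thus $\mathbb Z$ in degree $0$ if $p\in\Sigma$, and zero otherwise.

It follows that the relative chain complex $\bigoplus_{F\not\subset\Pi}\mathbb Z_{V_F\cap Z}$ is a resolution of $\mathbb Z_\Sigma$. As $\mathcal O(V_F)$ is free over $R$, the local cohomology $H^*_{V_F\cap Z}(V_F,\mathcal O)$ equals $\mathcal O(V_F)\otimes_RE$, concentrated in degree $n$. Hence
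$$H^j_\Sigma(\mathcal N^\circ,\mathcal O)_a=H^{j-n}(C'_a\otimes_RE).$$
All the sets used are torus-invariant, so all these isomorphisms preserve weights. With (3.1), this proves the case $m>d$.

**Step 5: the Picard group.** Let $\lambda$ be generic. For any $v$, choose a vertex $v_0$ of the arrangement in the closure of the face containing $v$. The variety $V_{v_0}$ is $\mathbb C^{2n}\times(\mathbb C^*)^{N-n}$. Its coordinates are the $z_i,w_i$ with $\ell_i(v_0)=0$, together with the inverted variables. The set $V_v$ is obtained from it by inverting further coordinates.

So each $V_F$ is smooth with trivial Picard group, and its unit group is $\mathbb C^*\times\mathbb Z^{\{i:\ \ell_i|_F\ne0\}}$. Applying the resolution of Step 3 to $\mathcal O^*$ gives
$$\operatorname{Pic}\mathcal N^\circ=H^1(\Omega;\mathbb C^*)\oplus\bigoplus_iH^1(\Omega,\Omega\cap\{\ell_i=0\};\mathbb Z)=0,$$
by convexity. Since $U$ is open in the smooth irreducible variety $\mathcal N^\circ\times\mathbb C$, we get $\operatorname{Pic}U=0$. Every linearisation of the trivial bundle for the torus $K\times\mathbb C^*$ is given by a character. ∎

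**Remark 3.1.** The dimensions in Theorem B depend on more than the oriented matroid of the arrangement. Suppose $\lambda$ is generic and every hyperplane supports a facet of $\{S=0\}$. Take $\kappa=-(k_1,\dots,k_N)$ with all $k_i>0$. For small $\delta>0$, the set $\mathcal N^\circ$ is the same as for $\delta=0$. Step 3 at $\delta=0$ then gives
$$H^n(Y_\delta,L_{\kappa,d})_{0,m}=\big(R/(h_1^{k_1},\dots,h_N^{k_N})\big)_m\qquad(m\le d).$$
For $n=3$, $N=6$ and $k_i=m=2$, this is non-zero exactly when the six points $[u_i]\in\mathbb P^2$ lie on a conic.

## 4. Proof of Theorem C

**Part 1.** A bounded complex $C$ of finitely generated graded free $R$-modules is homotopy equivalent to a *minimal* one. This has terms $H^j(C/\mathfrak mC)\otimes R$, and its differentials have entries in $\mathfrak m$. Let $D$ and $D'$ be the minimal models of $C_a$ and $C'_a$.

Modulo $\mathfrak m$, the coefficient of $g_{F'}$ in $\partial g_F$ survives only when $J_a(F')=J_a(F)$. So $C_a/\mathfrak mC_a$ is the direct sum of the compactly supported cellular cochain complexes of the locally closed sets $\Omega_{a,J}$. The spaces of generators of $D^j$ and $D'^j$ are therefore
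$$\bigoplus_JH^j_c(\Omega_{a,J})\qquad\text{and}\qquad\bigoplus_JH^j_c(\Omega_{a,J}\setminus\Pi), \tag{4.1}$$
with the $J$-th summand in weight $e_a(J)$.

We claim that $H^{>0}(D)$ vanishes in weights $\le d$ if and only if $D^{>0}$ has no generator of weight $\le d$. One direction is clear. For the other, take such a generator in $D^j$ with $j>0$ maximal. It is a cocycle, since $D^{j+1}$ vanishes in weights $\le d$. It is not a coboundary, by minimality.

Next suppose $D'\ne0$, and let $e$ be the largest weight of a generator. The top weight of $E$ is $-n$, and that part is killed by $\mathfrak m$. So the top weight of $D'\otimes E$ is $e-n$, and the differential vanishes in that weight. Hence $H^*(D'\otimes E)$ vanishes in weights $>d$ if and only if $e\le d+n$.

In Theorem B, the groups $H^*(D'\otimes E)$ contribute only in degrees $j\ge n\ge1$. Part 1 now follows from (4.1).

**A ray argument.** Call a subset of $(0,\infty)$ *half-open* if it is empty or has the form $(t',t'']$ or $(t',\infty)$. Finite intersections of half-open sets are half-open, and bounded half-open sets have $H^*_c=0$. Base change for the radial projection to the sphere gives:

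> $(*)$ If $O\subset\mathbb R^n\setminus\{v_0\}$ is bounded and locally closed, and meets every ray $\{v_0+t\xi:t>0\}$ in a half-open set, then $H_c^*(O)=0$.

Suppose that $a_i\ell_i(v_0)\ge0$ for all $i$. Then each set $\{t>0:a_i\ell_i(v_0+t\xi)<0\}$ is empty or of the form $(t_i,\infty)$. Consequently
$$I_J=\{t>0:J_a(v_0+t\xi)=J\}$$
is half-open for every $J$.

**Part 2.** Here $a=\ell(x)$, and we take $v_0=x$. For $t\in I_J$, expanding the definition of $S$ gives
$$S(x+t\xi)=\sum_{i\notin J}a_i^--\sum_{i\in J}a_i^++ct=e_a(J)+ct,$$
where $c$ does not depend on $t$. There are three cases.

* Suppose $J\ne\emptyset$ and $e_a(J)\le\delta$. The set $\{t>0:e_a(J)+ct\le\delta\}$ is half-open, so $H^*_c(\Omega_{a,J})=0$ by $(*)$.
* Suppose $J=\emptyset$ and $e_a(\emptyset)=S(x)\le\delta$. Then $\Omega_{a,\emptyset}$ is compact, convex and contains $x$. Its cohomology is $\mathbb C$ in degree $0$.
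* Suppose $e_a(J)>\delta$. Then $x\notin\Omega_{a,J}$, and $\{t>0:e_a(J)+ct<\delta\}$ is half-open. So $H^*_c(\Omega_{a,J}\setminus\Pi)=0$ by $(*)$.

Since $d\le\delta<d+n+1$, part 1 gives the vanishing.

The first two cases also show that restriction $Rf_a\to C_a$ is a quasi-isomorphism modulo $\mathfrak m$ in weights $\le\delta$. The minimal model of its cone then has no generators in those weights, so the map itself is a quasi-isomorphism there. This applies to the given $\delta$ and to all $\delta\gg0$. Hence $H^0(M,L_\lambda)_x=Rf_a$, and $H^0(Y_\delta,L_{\lambda,d})_x$ is its part of weight $\le d$.

**Part 3.** Take $\delta\gg0$. Then any subsystem of the inequalities $a_i\ell_i\geq0$ that is solvable in $\mathbb R^n$ is solvable in $\Omega$. By the proof of part 1, $H^{>0}(C_a)=0$ if and only if $H_c^{>0}(\Omega_{a,J})=0$ for all $J$.

Suppose $v_0\in\Omega$ solves the system. Then $(*)$ gives $H^*_c(\Omega_{a,J})=0$ for $J\ne\emptyset$, while $\Omega_{a,\emptyset}$ is compact and convex. So the higher cohomology vanishes.

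Suppose instead that there is no solution, and let $I$ index a minimal unsolvable subsystem. Then $|I|\ge2$. Put
$$O=\{v\in\Omega:a_i\ell_i(v)<0\text{ for all }i\in I\}.$$
The complement $\Omega\setminus O$ is covered by the convex sets $\Omega\cap\{a_i\ell_i\ge0\}$, $i\in I$. Their nerve is the boundary of the simplex on $I$. Therefore
$$H_c^{|I|-1}(O)=\widetilde H^{|I|-2}(\Omega\setminus O)=\mathbb C.$$
Filter $O=\bigsqcup_{J\supset I}\Omega_{a,J}$ by the closed subsets $\{|J_a|\le k\}$. It follows that $H_c^{|I|-1}(\Omega_{a,J})\ne0$ for some $J$.

**Part 4.** By Farkas' lemma, the system in part 3 is unsolvable exactly when some real relation $\sum\beta_iu_i=0$ has $\beta\cdot\lambda>0$ and $\beta_ia_i<0$ on its support. Every relation is a positive combination of signed circuits whose signs agree with its own. So we may take $\beta$ to be a signed circuit, and then
$$\beta\cdot\kappa=\beta\cdot a\le-|\operatorname{supp}\beta|.$$

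Conversely, let $\beta$ be a signed circuit with $\beta\cdot\lambda>0$ and $\beta\cdot\kappa\le-|\operatorname{supp}\beta|$. Fix $i_0\in\operatorname{supp}\beta$. The other $u_i$ in the circuit are part of a $\mathbb Z$-basis, so some $x\in\mathbb Z^n$ gives $\beta_ia_i=-1$ for all of them. Then $\beta_{i_0}a_{i_0}\le-1$ as well, and the system is unsolvable. ∎

## 5. Proof of Theorem D

### 5.1. The degeneration

Change linear coordinates in $R$ so that $q_j=h_j$ for $j\le n$. Put
$$h_i^t=\sum_{j\ge j(i)}c_{ij}t^{\,j-j(i)}q_j,\qquad \mathcal A=\mathbb C[t,q,z,w]/(z_iw_i-h_i^t).$$
The ring $\mathbb C[z,w]$ is free over $\mathbb C[z_1w_1,\dots,z_Nw_N]$ on the $f_a$. So $\mathcal A$ is free over $\mathbb C[t]$ on the elements $f_aq^k$, $k\in\mathbb Z_{\ge0}^n$.

Since $q_j=z_jw_j$, each fibre $\mathcal N_t$ is a cone in $\mathbb C^{2N}$. It is invariant under $(\mathbb C^*)^N$ and fibre rotation. For $t\neq0$, the map $z_i\mapsto t^{j(i)}z_i$ identifies $\mathcal N_t$ equivariantly with $\mathcal N_1=\mathcal N$.

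At $t=0$ the equations become $z_iw_i=c_{i,j(i)}\,q_{j(i)}$. So $\mathcal N_0$ carries an extra $n$-torus, whose $j$-th factor scales the $w_i$ with $j(i)=j$. The element $f_aq^k$ has degree $(a,s)\in\mathbb Z^N\times\mathbb Z^n$, where
$$s_j=k_j+\sum_{j(i)=j}a_i^- .$$
These degrees run exactly once through the lattice points of the rational convex cone $\{s_j\ge\sum_{j(i)=j}a_i^-\}$. After rescaling the $w_i$, sending each variable to the character of its degree respects the equations. This identifies $\mathbb C[\mathcal N_0]$ with the normal semigroup algebra of the cone.

Now take $\operatorname{Proj}$ of the subring of $\mathcal A[y]$ spanned by the characters $r(\lambda|_K,d)$, $r\ge0$. This is a flat projective family over $\mathbb A^1$. Its fibres over $t\neq 0$ are the coarse space of $Y_d$. In degree $r$, the basis elements $f_aq^ky^c$ are indexed by $rP\cap\mathbb Z^{2n}$, through
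$$a_i=\langle x,u_i\rangle+r\lambda_i,\qquad c=rd-\sum s_j.$$
So the central fibre is the toric variety of $P$. By Theorem C(2) and its proof, the elements with $r=1$ form a basis of $H^0(Y_d,L_{\lambda,d})$ at $t=1$.

For integral $x$ with $S(x)<d$, the part of degree $r$ and $T$-weight $rx$ is
$$f_{\ell(x)}^r\,\mathbb C[t]\otimes\mathbb C[q,y]_{r(d-S(x))}.$$
So the quotient of the family at $x$ is the constant family $\operatorname{Proj}\mathbb C[q,y]=\mathbb P^n$. The extra torus acts on it by scaling $q_1,\dots,q_n$. This proves part 1.

**Remark 5.1.** The normal toric variety $\mathcal N_0$ has rational singularities. By Elkik's theorem [El], so does $\operatorname{Spec}\mathcal A$ near this Cartier divisor. The family is trivial over $t\ne0$, so the cone $\mathcal N$ has rational singularities at its vertex, and hence everywhere. Thus Brown's theorem is the case $X=\mathcal N$, $G=K$ of Theorem A.

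### 5.2. The flow

We use symplectic parallel transport, following Ruan's gradient-Hamiltonian method as developed in [NNU, HK, HoL]. We construct it directly on the cones $\mathcal N_t$, so that it applies to orbifolds and to the reduced Kähler form.

Let $\omega$ be the flat Kähler form on $\mathbb C^{2N}$. Normalise it so that $U(1)^N$ and fibre rotation have moment maps
$$b_i=\tfrac12(|z_i|^2-|w_i|^2),\qquad\Phi=\tfrac12\|w\|^2.$$

Call $p\in\mathcal N_t$ *regular* if the $N-n$ equations of $\mathcal N_t$ have independent differentials at $p$. The differential of $(z,w)\mapsto(z_iw_i)_i$ misses exactly the coordinates $i$ with $z_i=w_i=0$. So $p$ is regular if and only if the forms $h_i^t$ with $z_i(p)=w_i(p)=0$ are linearly independent. For $t\ne0$, this means that the corresponding $u_i$ are independent. For $t=0$, it means that the corresponding indices $j(i)$ are distinct.

The regular pairs $(p,t)$ with $t\in\mathbb R$ form a manifold $\mathcal R$, on which $t$ is a submersion. Let $\partial_t+\xi$ be the unique lift of $\partial_t$ to $\mathcal R$ with $\xi(p,t)\perp T_p\mathcal N_t$. The field $\xi$ is smooth and semialgebraic. It is equivariant under $U(1)^N$, fibre rotation and positive dilations.

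As $T_p\mathcal N_t$ is a complex subspace, $\xi$ is also $\omega$-orthogonal to it. Hence $\iota_{\partial_t+\xi}\,\omega=0$ on $\mathcal R$, and the flow preserves $\omega$. The flow also preserves $b$ and $\Phi$, because their Hamiltonian fields are tangent to $\mathcal N_t$. It therefore preserves $\|p\|^2=2\sum b_i+4\Phi$.

Let $W_t\subset\mathcal N_t$ be the open set on which the $u_i$ with $b_i(p)=0$ are independent. For $t>0$ it consists of regular points. By the conservation laws, a trajectory through $W_t$ stays in a compact subset of $\mathcal R$ over each interval $[\varepsilon,1]$. So the flow gives symplectomorphisms $\varphi_t:W_1\to W_t$ for $0<t\le1$.

**Lemma 5.2.** *As $t\to0$, the maps $\varphi_t$ converge locally uniformly to a continuous map $\varphi_0:W_1\to W_0$.*

*Proof.* We use an argument of Kurdyka [Ku]. For $0<t\le1$ put
$$\eta(t)=\sup\{\|\xi(p,t)\|:(p,t)\in\mathcal R,\ \|p\|\le1\}.$$
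For any $C^1$ curve $(\gamma(t),t)$ in $\mathcal R$, the vector $\dot\gamma-\xi$ is tangent to $\mathcal N_t$. Hence $\|\xi\|\le\|\dot\gamma\|$. The curves $z_i(t)=(t_0/t)^{j(i)}z_i$, with $w$ fixed, show that $\eta(t)\le n/t<\infty$.

The function $\eta$ is semialgebraic. Semialgebraic choice [vdD, Chapter 6] gives a semialgebraic curve $(\gamma(t),t)$ in $\mathcal R$ with $\|\gamma\|\le1$ and $\|\xi(\gamma(t),t)\|\ge\eta(t)/2$. On some interval $(0,\varepsilon)$, each real coordinate of $\gamma$ is $C^1$, monotone and bounded. Therefore
$$\int_0^\varepsilon\eta\,dt\le2\int_0^\varepsilon\|\dot\gamma\|\,dt<\infty.$$
By homogeneity, $\|\varphi_t(p)-\varphi_{t'}(p)\|\le\|p\|\,\big|\int_t^{t'}\eta\,\big|$, and the lemma follows. ∎

The map $\varphi_0$ is equivariant and preserves $b$ and $\Phi$. If $\varphi_0(p)$ is regular, the trajectory of $p$ extends to an integral curve in $\mathcal R$ over $[0,1]$. Conversely, every regular point of $W_0$ starts a unique integral curve, and this curve continues to $t=1$. So $\varphi_0$ restricts to a symplectomorphism
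$$\varphi_0^{-1}(W_0^{\rm reg})\xrightarrow{\ \sim\ }W_0^{\rm reg}. \tag{5.1}$$

### 5.3. Reduction

Let $Z_t=\{p\in\mathcal N_t:b(p)\in\ell(\mathbb R^n)\}$, and define $\mu:Z_t\to\mathbb R^n$ by $b=\ell(\mu)$. Genericity of $\lambda$ gives $Z_t\subset W_t$.

The pair $(b_i,z_iw_i)$ identifies $\mathbb C^2/U(1)$ with $\mathbb R\times\mathbb C$. So $(\mu,q)$ identifies $Z_t/U(1)^N$ with $\mathbb R^n\times\mathbb C^n$, and in particular $\mu$ is an open map. The points of $Z_0$ lying over the complement of the hyperplanes are regular and dense. The map $\varphi_0:Z_1\to Z_0$ preserves norms, so it is proper and has closed image. By (5.1) it is surjective.

On $Z_0$, the extra torus has moment map
$$s_j=\frac12\sum_{j(i)=j}|w_i|^2=\frac12\sum_{j(i)=j}\Big(\sqrt{\ell_i(\mu)^2+|c_{ij}q_j|^2}-\ell_i(\mu)\Big).$$
For fixed $\mu$, this increases strictly from $S_j(\mu)$ to $\infty$ as $|q_j|$ grows from $0$. So $(\mu,s)$ maps $Z_0$ onto $\{(x,s):s_j\ge S_j(x)\}$, and its fibres are the orbits of $U(1)^N\times U(1)^n$. Also $\sum s_j=\Phi$.

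Let $K_c$ be the maximal compact subgroup of $K$, and put
$$Y^{(t)}=\{(p,y)\in Z_t\times\mathbb C:\ \Phi(p)+\tfrac12|y|^2=d\}\big/(K_c\times U(1)).$$
Then $Y^{(1)}=Y_d$ with its reduced form, and $(\mu,s)$ maps $Y^{(0)}$ onto $P$. The map $\varphi_0\times\mathrm{id}$ descends to a continuous surjection $\bar\varphi:Y_d\to Y^{(0)}$. Define
$$\Psi=(\mu,s)\circ\bar\varphi .$$
Its first $n$ components are $\mu$, and its last $n$ components sum to $\Phi$.

On $Z_0$, we have $z_i=w_i=0$ exactly when $\ell_i(\mu)=0$ and $s_{j(i)}=S_{j(i)}(\mu)$. So the regular points of $Y^{(0)}$ are exactly those over $P\setminus P'$. By (5.1), $\bar\varphi$ is an isomorphism of symplectic orbifolds over $P\setminus P'$. There $(\mu,s)$ is the moment map of the $2n$-torus $(U(1)^N/K_c)\times U(1)^n$, which acts freely over the interior of $P$.

The open set $\Psi^{-1}(P\setminus P')$ contains every point whose $\mu$-value lies on no hyperplane. Such points are dense in $\{\Phi<d\}$, because $\mu$ is open, and $\{\Phi<d\}$ is dense in $Y_d$. This proves part 2.

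The fibre over an interior point $(x,s)$ is a free orbit of the $2n$-torus, hence a Lagrangian torus. To compute its holonomy, let $\alpha$ be half the contraction of the flat Kähler form on $\mathbb C^{2N}\times\mathbb C$ with the Euler field. The pre-quantum connection pulls back to $\mathrm d-2\pi\sqrt{-1}\,\alpha$ on the level set defining $Y_d$. The symplectomorphism (5.1) commutes with dilations, so it preserves $\alpha$.

The preimage of the fibre in $Z_0\times\mathbb C$ is a single free orbit of $U(1)^N\times U(1)^n\times U(1)$, the last factor rotating $y$. The periods of $\alpha$ on its coordinate circles are
$$\ell_i(x),\qquad s_j,\qquad d-\sum s_j.$$
Every loop in the fibre lifts to a loop in this orbit, because $K_c\times U(1)$ is connected. So the holonomy is trivial exactly when all these periods are integers. Since $\lambda$ and $d$ are integral and the $u_i$ generate $\mathbb Z^n$, this holds exactly when $(x,s)\in\mathbb Z^{2n}$. This proves part 3. ∎
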